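# The Amitsur–Bahturin conjecture for arbitrary Hopf algebra actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hopf PI-exponent of a finite dimensional associative $H$-module algebra exists and is an integer, for every Hopf algebra $H$ over every field. In characteristic zero the same holds for every $H$-module algebra with exponentially bounded $H$-codimensions. For coactions we prove the finite dimensional statement when the Hopf algebra is weakly finite, and show that it fails in general.

## 1. Introduction

Algebras are associative and not necessarily unital. Suppose a unital algebra $H$ acts linearly on an algebra $A$ over a field $F$. Let $\mathcal O_A(n)$ be the span of the multilinear maps
$$A^n\to A,\qquad (x_1,\dots,x_n)\mapsto (h_1x_{\sigma(1)})\cdots(h_nx_{\sigma(n)}),\qquad h_i\in H,\ \sigma\in S_n .$$
We call its elements *operations*. The $n$th $H$-codimension is $c_n^H(A)=\dim\mathcal O_A(n)$. For $H=F$ this is the ordinary codimension $c_n(A)$. For a comodule algebra over a Hopf algebra $K$ we take $H=K^*$. When $K=FG$ this gives the graded codimensions [G1, Lemma 5].

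Write $a_n\lesssim b_n$ if $a_n\le Cn^rb_n$ for some constants $C,r$ and all $n$. Write $a_n\approx b_n$ if also $b_n\lesssim a_n$.

### Known results

Gordienko [G1] proved that the Jacobson radical of a finite dimensional comodule algebra over an involutory Hopf algebra is co-stable in characteristic zero or large characteristic. He deduced [G1, Theorem 3] that, in characteristic zero, a finite dimensional non-nilpotent algebra graded by any group satisfies $c_n^{\rm gr}\approx d^n$ with $d\in\mathbb N$. Chirvasitu [C] recently extended the co-stability theorem to tracial (co)actions.

For general Hopf actions the radical is not stable. The following form of Amitsur's conjecture is due to Bahturin [G3, Conjecture 1.2].

> **Conjecture.** If $A$ is a finite dimensional $H$-module algebra for a Hopf algebra $H$ in characteristic zero, then $\lim_n c_n^H(A)^{1/n}$ exists and is an integer.

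The strongest results I know are the following, all in characteristic zero.

* The exponent is an integer for ordinary PI-algebras (Giambruno–Zaicev [GZ]), for PI-algebras graded by a finite group (Aljadeff, Giambruno and La Mattina; see [AG]), and for PI module algebras over a finite dimensional *semisimple* Hopf algebra (Karasik [K]).
* The conjecture holds when the Jacobson radical is $H$-stable [G2].
* It holds when $H$ is an iterated Ore extension of a semisimple Hopf algebra by skew-primitive elements [G3]. That paper also reduces the conjecture to a property of $H$-simple algebras.
* Its analogue for bialgebras is false [G4].

### New results

A ring $K$ is *weakly finite* if $XY=1$ implies $YX=1$ for square matrices over $K$.

**Theorem A.** *Let $A$ be a finite dimensional non-nilpotent algebra over an arbitrary field. Suppose that $A$ is*

1. *a module algebra over an arbitrary Hopf algebra, or*
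2. *a comodule algebra over a weakly finite Hopf algebra, or*
3. *graded by an arbitrary group.*

*Then $c_n^H(A)\approx d^n$ for a positive integer $d$, given by formula (3) below. If the field is algebraically closed and $A$ is $H$-simple, then $d=\dim A$.*

Case 1 proves the conjecture, and does so in every characteristic. Case 3 removes the characteristic assumption from [G1, Theorem 3].

**Theorem B.** *Let $H$ be any Hopf algebra in characteristic zero. Let $A$ be a non-nilpotent $H$-module algebra, of any dimension, that satisfies an ordinary polynomial identity. If the image of $H$ in $\operatorname{End}(A)$ is finite dimensional, then $c_n^H(A)\approx d^n$ for a positive integer $d$.*

This removes semisimplicity from Karasik's exponent theorem. Both hypotheses are necessary: the image of $H$ has dimension $c_1^H(A)$, and a non-PI algebra has $c_n^H(A)\ge n!$.

**Theorem C.** *There are a complex Hopf algebra $K$ and a $131$-dimensional unital $K$-comodule algebra $A$ with*
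$$\lim_n c_n^{K^*}(A)^{1/n}=66+8\sqrt{66}.$$

So weak finiteness cannot be dropped from Theorem A.

The main new tool is Theorem 1. It replaces co-stability of the radical by co-stability of a canonical subspace from the theory of noncommutative rank.

## 2. Reductions and conventions

Case 1 of Theorem A is contained in case 2. A finite dimensional $H$-module algebra is a comodule algebra over the finite dual $H^\circ$, and $H$ and $(H^\circ)^*$ have the same image in $\operatorname{End}(A)$. The algebra $H^\circ$ embeds in $\prod C^*$, where $C$ runs over the finite dimensional subcoalgebras of $H$. Hence it is weakly finite.

Codimensions do not change under field extension. Weak finiteness survives algebraic extensions, since $M_r(K\otimes F')$ embeds in $M_{re}(K)$ when $[F':F]=e$.

In §§3–5 we therefore assume that $F$ is algebraically closed, $K$ is a Hopf algebra, and $H=K^*$. We write $\rho(x)=x_{(0)}\otimes x_{(1)}$ and $hx=h(x_{(1)})x_{(0)}$. A subspace is *stable* if it is a subcomodule, or equivalently an $H$-submodule.

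Let $Y\otimes X\to Z$, $y\otimes x\mapsto yx$, be a map of finite dimensional comodules. For each $h\in H$ there are finitely many $h_i',h_i''\in H$ with
$$h(yx)=\sum_i(h_i'y)(h_i''x)\qquad\text{for all }x,y. \tag{1}$$
As in [G1, Lemma 1], this follows by restricting the bilinear form $(k,k')\mapsto h(kk')$ to the finite dimensional coefficient spaces. In particular, operations are closed under substitution.

A unital comodule algebra $B\neq0$ is *$H$-simple* if its only stable ideals are $0$ and $B$. A *Hopf module* is a finite dimensional comodule $M$ with a unital right $B$-module structure such that $M\otimes B\to M$ is a comodule map.

## 3. Co-stability of shrunk subspaces

Let $Y\otimes X\to Z$ be a linear map of finite dimensional spaces. For subspaces $U\subseteq X$ put
$$\delta(U)=\dim U-\dim YU,\qquad \delta=\max_U\delta(U).$$
We have $\delta(U\cap U')+\delta(U+U')\ge\delta(U)+\delta(U')$. So there is a unique smallest subspace attaining $\delta$, which we call the *minimal shrunk subspace*.

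We use the noncommutative rank theorem, which holds over every infinite field:

> **(NC)** For some $k\ge1$ there is a matrix $T\in M_k(Y)$ such that the map $T:X^k\to Z^k$ has kernel of dimension $k\delta$.

See the main theorem of [IQS]. The rectangular case follows from the square case by padding with zeros.

**Theorem 1.** *If $K$ is weakly finite and $Y\otimes X\to Z$ is a map of finite dimensional $K$-comodules, then the minimal shrunk subspace is stable.*

*Proof.* Let $U$ be that subspace and let $V=YU$. Take $T$ as in (NC). Its rank is $r=k(\dim V+\dim X/U)$.

The right $K$-linear map $\theta_X(x\otimes a)=x_{(0)}\otimes x_{(1)}a$ is an automorphism of $X\otimes K$, with inverse $x\otimes a\mapsto x_{(0)}\otimes S(x_{(1)})a$. Define $\theta_Z$ in the same way, and put
$$P=\theta_X^{-1}(U\otimes K),\qquad Q=\theta_Z^{-1}(V\otimes K).$$
Then $Q$ is free of rank $\dim V$, and $P$ has a free complement $P'$ of rank $\dim X/U$. Since $\theta_Z((y\otimes1)\xi)=\rho(y)\theta_X(\xi)$, we have $(y\otimes1)P\subseteq Q$ for all $y\in Y$.

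Consequently $\widetilde T=T\otimes1$ factors as
$$P^k\oplus P'^k\xrightarrow{\ \alpha\ }Q^k\oplus P'^k\xrightarrow{\ \beta\ }Z^k\otimes K,$$
where $\alpha(p,p')=(\widetilde Tp,p')$ and $\beta(q,p')=q+\widetilde Tp'$. The middle module is free of rank $r$.

Choose linear maps $i:F^r\to X^k$ and $j:Z^k\to F^r$ with $jTi=1$, and extend them over $K$. Then $(j\beta)(\alpha i)=1$. By weak finiteness both factors are bijective, so $\alpha$ is surjective and $\beta$ is injective. This means
$$\widetilde T(P^k)=Q^k,\qquad \widetilde T^{-1}(Q^k)=P^k. \tag{2}$$

Let $U_0=\{x:x\otimes1\in P\}=\rho^{-1}(U\otimes K)$. This is the largest subcomodule contained in $U$. Define $V_0\subseteq V$ likewise. Then $YU_0\subseteq V_0$. By (2), $V_0^k\subseteq\operatorname{im}T$ and $T^{-1}(V_0^k)=U_0^k$. Hence
$$k\dim U_0-k\dim V_0=\dim\ker T=k\delta .$$
So $\delta(U_0)\ge\delta$, and minimality gives $U_0=U$. ∎

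The next lemma and part (b) of Lemma 3 are due to Skryabin and Skryabin–Van Oystaeyen [S, SV]. Theorem 1 gives short proofs.

**Lemma 2.** *Let $K$ be weakly finite, let $A$ be a finite dimensional comodule algebra, and let $N$ be its largest nilpotent stable ideal. Then $A/N$ is a product of unital $H$-simple algebras.*

*Proof.* Adjoin a unit to obtain $A^+$, with $\rho(1)=1\otimes1$. For a maximal ideal $P$ of $A^+$, the ideal $P_0=\rho^{-1}(P\otimes K)$ is the largest stable subspace of $P$. We claim that $B=A^+/P_0$ is $H$-simple.

Suppose $I$ is a nonzero proper stable ideal of $B$, and put $\bar P=P/P_0$. Then $I\not\subseteq\bar P$, so $I$ contains an element congruent to $1$ modulo $\bar P$.

Consider the multiplication $I\otimes B\to B$. Here $\delta\ge\dim B-\dim I>0$. For any subspace $U$, the image of $IU$ in $B/\bar P$ contains the image of $U$, and $I(U\cap\bar P)\subseteq IU\cap\bar P$. Thus $\delta(U\cap\bar P)\ge\delta(U)$. The minimal shrunk subspace is therefore a nonzero subspace of $\bar P$. It is stable by Theorem 1, a contradiction.

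The distinct ideals $P_0$ are thus pairwise comaximal, and their intersection is $N$. Apply the Chinese remainder theorem and discard the factor $A^+/A$. ∎

**Lemma 3.** *Let $K$ be weakly finite, let $B$ be a unital comodule algebra of dimension $b$, and let $M$ be a Hopf module of dimension $m$.*

*(a) Let $Y\subseteq M$ be stable. Suppose $b\dim YI\ge m\dim I$ for every stable right ideal $I$ of $B$. Then, for some $k\ge1$, there is a $B$-module isomorphism $B^{km}\to M^{kb}$ given by a matrix with entries in $Y$.*

*(b) If $B$ is $H$-simple, then $B^{km}\cong M^{kb}$ for some $k\geq1$.*

*Proof.* (a) Let $\mathcal Y$ be the space of $b\times m$ matrices over $Y$, and consider $\mathcal Y\otimes B^m\to M^b$. Its minimal shrunk subspace $U$ is stable by Theorem 1. By uniqueness, $U$ is preserved by right multiplication by units of $B$. Units span $B$, so $U$ is a $B$-submodule.

The sum $I$ of the coordinate projections of $U$ is then a stable right ideal. We have $U\subseteq I^m$ and $\mathcal YU=(YI)^b$, so $\delta\le m\dim I-b\dim YI\le0$. Now (NC) gives an injective map between spaces of equal dimension.

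(b) Take $Y=M$. If $I\ne0$ is a stable right ideal, then $BI=B$, so $MI=MBI=M$. ∎

In the graded case we use instead the graded Wedderburn–Artin theorem [NV, Chapter 2]. It gives the conclusion of Lemma 2. It also says that each graded-simple factor is $\operatorname{End}_D(V)$, acting on the right, for a graded left vector space $V$ over a graded division algebra $D$.

## 4. The simple case

We compare an $H$-simple algebra with a full matrix algebra. For a Hopf module $V$, let $R_a$ denote the action of $a\in B$ on $V$ or on $V^\ell$. Let $H_V$ be the image of $H$ in $\operatorname{End}(V)$.

**Proposition 4.** *Let $B$ be finite dimensional and $H$-simple, with $K$ weakly finite or a group algebra. There are a Hopf module $V\neq0$, an integer $\ell\ge1$, and $y_1,\dots,y_t\in M_\ell(H_V)$ such that*
$$B^t\to\operatorname{End}(V^\ell),\qquad (a_1,\dots,a_t)\mapsto\sum_iR_{a_i}y_i$$
*is bijective.*

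*Proof.* Suppose first that $K$ is weakly finite. Let $V$ be a minimal nonzero stable right ideal of $B$, and put $v=\dim V$, $b=\dim B$. By (1), $R_BH_V$ is an algebra. It acts irreducibly on $V$, so it equals $\operatorname{End}(V)$ by Burnside's theorem.

Regard $M=\operatorname{End}(V)\cong V^v$ as a Hopf module, with $B$ and $H$ acting by composition on the left. Then $Y=H_V$ is a stable subspace.

Let $I$ be a stable right ideal of $B$. The space $YI=R_IH_V$ is a Hopf submodule of $M$, hence a left ideal of $\operatorname{End}(V)$. It contains $R_I$, so it contains every operator that vanishes on
$$V_0=\{x\in V:xI=0\}\cong\operatorname{Hom}_B(B/I,V).$$
Lemma 3(b), applied to $B/I$, gives $b\dim V_0=(b-\dim I)v$. Hence
$$\dim YI\ge v(v-\dim V_0)=v^2\dim I/b .$$
By Lemma 3(a), some power $M^\ell$ is a free $B$-module with a basis in $Y^\ell$. Taking $\ell$ copies gives a basis of $M^{\ell^2}=\operatorname{End}(V^\ell)$ inside $M_\ell(H_V)$.

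Now let $K=FG$ and $B=\operatorname{End}_D(V)$. Since $F$ is algebraically closed, $D$ has a basis $(u_g)_{g\in L}$ with $\deg u_g=g$, where $L$ is a finite subgroup of $G$. Choose a homogeneous $D$-basis $(v_i)$ of $V$ whose degrees lie in a fixed transversal of the right cosets of $L$.

Each $V_g=\operatorname{span}_i(u_gv_i)$ is then a sum of homogeneous components of $V$. So the projections $\pi_g$ of $V=\bigoplus_{g\in L}V_g$ lie in $H_V$. Since $(u_gv_i)_i$ is a $D$-basis, restriction $B\to\operatorname{Hom}_F(V_g,V)$ is bijective. Take $\ell=1$ and let the $y_i$ be the $\pi_g$. ∎

In characteristic zero the next lemma follows from Regev's asymptotics. The proof below works in every characteristic and uses Razmyslov's trace trick.

**Lemma 5.** *For $E=M_s(F)$ and $D=s^2$, we have $c_n(E)\gtrsim D^n$.*

*Proof.* Consider the Capelli polynomial
$$g=\sum_{\sigma\in S_D}\operatorname{sgn}(\sigma)\,z_{\sigma(1)}w_1z_{\sigma(2)}\cdots w_{D-1}z_{\sigma(D)} .$$
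It is nonzero on $E$: let $z_i=e_{a_ib_i}$ run through the matrix units and put $w_i=e_{b_ia_{i+1}}$.

Every alternating multilinear function $f$ of $z_1,\dots,z_D\in E$ satisfies
$$\sum_if(z_1,\dots,Tz_i,\dots,z_D)=\operatorname{tr}(T)f\qquad(T\in\operatorname{End}E).$$
The operator $z\mapsto xyzx'y'$ has trace $\operatorname{tr}(xy)\operatorname{tr}(x'y')$. By iteration, for even $q$ each function
$$g\cdot\prod_{i=1}^q\operatorname{tr}(x_iy_{\sigma(i)}),\qquad\sigma\in S_q,$$
is given by a multilinear polynomial of degree $2q+2D-1$. The trace form is nondegenerate. So these functions span a space isomorphic to the image $\mathcal S$ of $FS_q$ in $\operatorname{End}(E^{\otimes q})$.

Let $q=lD$ with $l$ even, and fix an ordered basis of $E$. For a standard tableau $\tau$ with $D$ rows and $l$ columns, form $e_\tau\in E^{\otimes q}$ by placing the antisymmetrized tensor of this basis in the positions of each column. Define $e_\tau^*$ in the same way from the dual basis.

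The lexicographically first word occurring in $e_\tau$ records the row of each entry of $\tau$. Hence the $e_\tau$ are linearly independent, and so are the $e_\tau^*$.

The column antisymmetrizer of $\tau$ acts as the rank one operator $e_\tau\otimes e_\tau^*$. Multiplying by permutations shows that $\mathcal S$ contains every $e_{\tau'}\otimes e_\tau^*$. By the hook formula, the number of tableaux is
$$q!\prod_{i=0}^{D-1}\frac{i!}{(l+i)!}\gtrsim D^q .$$
Thus $c_{2q+2D-1}(E)\gtrsim D^{2q}$. Since $E$ is unital, $c_n(E)$ is nondecreasing, and the lemma follows. ∎

**Proposition 6.** *For $B$ as in Proposition 4, $c_n^H(B)\gtrsim(\dim B)^n$.*

*Proof.* Put $E=\operatorname{End}(V^\ell)$, so that $\dim E=t\dim B$. An ordinary multilinear polynomial function $f$ on $E$ is determined by the $t^n$ maps
$$B^n\to E,\qquad(a_1,\dots,a_n)\mapsto f(R_{a_1}y_{i_1},\dots,R_{a_n}y_{i_n}).$$
By (1), for $y\in M_\ell(H_V)$ we can write $yR_a=\sum_jR_{h_ja}y_j'$, with $h_j\in H$ and $y_j'\in M_\ell(H_V)$ independent of $a$. So each of these maps lies in the span of the maps
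$$(a_1,\dots,a_n)\mapsto R_{g(a_1,\dots,a_n)}\,y,\qquad g\in\mathcal O_B(n),\ y\in E .$$
Therefore $c_n(E)\le t^n\,c_n^H(B)\dim E$. Now apply Lemma 5. ∎

## 5. Proof of Theorem A

The passage from simple to general algebras is a variant of the arguments in [GZ, G3].

Write $A/N=B_1\times\dots\times B_q$ as in §3, with projections $\pi_i:A\to B_i$, and let $N^p=0$. The powers of the preimage of $B_i$ in $A$ stabilize at a stable ideal $I_i$. It satisfies $I_i^2=I_i$, and its image in $A/N$ is $B_i$. Put
$$d=\max\Big\{\sum_{j=1}^r\dim B_{i_j}\ :\ i_1,\dots,i_r\text{ distinct},\ I_{i_1}\cdots I_{i_r}\ne0\Big\}. \tag{3}$$
Since $A$ is not nilpotent, $d\ge1$.

**Upper bound.** Choose a basis of $A$ consisting of a basis of $N$ and lifts to $I_i$ of bases of the $B_i$. Suppose an operation is nonzero on a tuple of basis elements. Then fewer than $p$ entries lie in $N$. The other entries come from ideals $I_i$ whose product, in some order, is nonzero. There are $O(n^{p-1}d^n)$ such tuples, so $c_n^H(A)\lesssim d^n$.

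The same observation gives a fact needed in §6:

> **(∗)** If a nonzero operation is alternating in $p$ disjoint sets of $\alpha$ variables, then $\alpha\le d$.

Indeed, in a nonzero evaluation one of these sets receives distinct basis elements, none of them in $N$.

**Lower bound.** Renumber so that $(1,\dots,r)$ attains the maximum in (3). Choose $k_1,\dots,k_r\ge0$ with maximal sum such that
$$I_1N^{k_1}\cdots I_rN^{k_r}\ne0,$$
where factors $N^0$ are omitted. Since $I_j=I_j^2$, there are $u_j\in I_j$, $v_j\in N^{k_j}$ and $\varphi\in A^*$ such that
$$\Psi(x_1,\dots,x_r)=\varphi(u_1x_1v_1\cdots u_rx_rv_r)$$
is nonzero on $I_1\times\dots\times I_r$. By maximality, $\Psi$ vanishes whenever some $x_j\in N$. So it induces a form on $(A/N)^r$ that is nonzero on $B_1\times\dots\times B_r$.

The operators $x\mapsto b(hx)b'$, with $b,b'\in B_j$ and $h\in H$, annihilate the other factors of $A/N$. They span $\operatorname{End}(B_j)$, by (1) and Burnside's theorem. Hence $(B_1\otimes\dots\otimes B_r)^*$ has a basis $\Psi_1,\dots,\Psi_S$ consisting of forms
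$$\Psi\big(b_1(h_1x_1)b_1',\dots,b_r(h_rx_r)b_r'\big).$$

Let $W_n$ be the span of the maps
$$A^n\to B_1\otimes\dots\otimes B_r,\qquad x\mapsto\bigotimes_{j=1}^rf_j\big(\pi_jx_i:i\in J_j\big).$$
Here $(J_1,\dots,J_r)$ is an ordered partition of $\{1,\dots,n\}$ into nonempty sets, and $f_j\in\mathcal O_{B_j}(|J_j|)$. Maps belonging to different partitions have disjoint supports on basis tuples. By Proposition 6, for $n\ge r$,
$$\dim W_n=\sum_{\substack{n_1+\dots+n_r=n\\ n_j\ge1}}\frac{n!}{n_1!\cdots n_r!}\prod_jc_{n_j}^H(B_j)\gtrsim d^n .$$

Fix $s$, and lift the elements $b_j,b_j'$ defining $\Psi_s$ to $A$. Every element of $\Psi_s\circ W_n$ is obtained from an element of $\mathcal O_A(n+2r)$ by substituting the fixed elements $u_jb_j$ and $b_j'v_j$ for the last $2r$ variables and applying $\varphi$. Thus $\dim W_n\le S\,c_{n+2r}^H(A)$.

All codimensions are positive, so $c_n^H(A)\gtrsim d^n$. ∎

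## 6. Proof of Theorem B

Now $\operatorname{char}F=0$. Write $S^\lambda$ for the irreducible $S_n$-module of shape $\lambda$. We use two standard facts; see [BR], [GZ, Chapter 4] and [AKK].

* For a superspace $W$ of dimension $(k|l)$, the $S_n$-module $W^{\otimes n}$ has polynomially bounded length. Its constituents are exactly the $S^\lambda$ in the *hook* $\lambda_{k+1}\le l$.
* The ordinary cocharacters of a PI-algebra have polynomially bounded length and lie in a fixed hook. For a finitely generated PI-algebra one can take $l=0$.

Let $\bar H$ be the image of $H$ in $\operatorname{End}(A)$. Then $\mathcal O_A(n)$ is a quotient of the tensor product of its ordinary counterpart with $\bar H^{\otimes n}$. Replacing $W$ by $W\otimes\bar H$ shows that the second fact also holds for $\mathcal O_A(n)$.

We reduce to Theorem A by methods of Kemer, Razmyslov and Zubrilin (compare [AKK, K]). No representability theorem for $H$-identities is needed.

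### 6.1. Finitely generated algebras

Suppose $A$ is finitely generated. Then there is $c$ such that all constituents of all $\mathcal O_A(n)$ have at most $c$ rows. Let $\alpha$ be the largest integer for which there are nonzero operations alternating in arbitrarily many disjoint sets of size $\alpha$. We have $1\le\alpha\le c$.

By maximality, $\lambda_{\alpha+1}$ is bounded over all constituents. So $\dim S^\lambda\lesssim\alpha^n$ uniformly, and $c_n^H(A)\lesssim\alpha^n$. We prove the reverse inequality.

Call sets of size $\alpha$ *small* and sets of size $\alpha+1$ *big*. Let $s$ be the largest integer for which there are nonzero operations alternating in $s$ big sets and arbitrarily many small sets, all disjoint. Choose $\mu_0$ so that
$$\text{every operation alternating in $\mu_0$ small and $s+1$ big sets is zero.} \tag{4}$$

Let $Z$ be a set of variables divided into $\mu_0+2$ small sets and $s$ big sets. Let $R$ be the free $H$-module algebra on $y_1,\dots,y_c$ and $Z$, modulo the $H$-identities of $A$ and all monomials in which a variable of $Z$ is repeated.

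The subalgebra $R_0$ generated by the $Hy_i$ is finitely generated and PI. By Shirshov's height theorem [GZ], it is spanned by products of boundedly many powers of certain elements $w_1,\dots,w_t$.

Put $C=F[\theta_{ij}:1\le i\le t,\ 1\le j\le\alpha]$, with trivial $H$-action. Let $R'$ be the quotient of the $C$-algebra $R\otimes C$ by the $H$-stable ideal $J$ generated by the elements
$$w_i^{\alpha+1}+\sum_{j=1}^\alpha\theta_{ij}w_i^{\alpha+1-j}.$$
Then $R'$ is a finitely generated $C$-module.

Let $M\subseteq R$ consist of the elements that are multilinear in $Z$ and alternating in each of its sets. Let $\operatorname{Alt}:R\to M$ be the projection that takes the $Z$-multilinear component and applies the normalized antisymmetrizers.

**Claim.** *The map $M\to R'$ is injective.*

For $w\in R_0$ and a central indeterminate $\tau$, substitute $z\mapsto(\tau-w)z$ for every $z$ in the first small set $\{z_1,\dots,z_\alpha\}$. On $M$ this defines an operator $\sum_j\tau^{\alpha-j}D_{w,j}$, with $D_{w,0}=1$.

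We first show that all the $D_{w,j}$ commute. Let $S_{2\alpha}$ permute the variables of the first two small sets. A nonzero $f\in M$ generates a quotient of $\operatorname{Ind}(\mathrm{sgn}\otimes\mathrm{sgn})=\bigoplus_jS^{(2^{\alpha-j},1^{2j})}$. By (4), only $j=0$ can occur. So $f$ is a multiple of the polytabloid whose columns are the two sets, and it is fixed by interchanging them.

This applies both to $f$ and to $D_{w,j}f$. Hence the substitution may equally be made in the second small set. Substitutions in different sets commute, so the $D_{w,j}$ commute. Thus $M$ is a $C$-module via $\theta_{ij}\mapsto D_{w_i,j}$.

Next let $a,b$ be monomials, possibly empty, and let $h\in H$. For an extra variable $x$, put $g(x)=\operatorname{Alt}(a(hx)b)$. Let $G(x)=\sum_k\tau^kG_k(x)$ be the result of the above substitution in $g(x)$. By (4), antisymmetrizing $G$ over $x,z_1,\dots,z_\alpha$ gives zero. Therefore
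$$G(x)=\sum_{i=1}^\alpha G(x)\big|_{x\leftrightarrow z_i}.$$
On the right, $x$ occurs only through $(\tau-w)x$. So there are linear maps $Q_k:R_0\to R$, almost all zero and with $Q_{-1}=0$, such that $G_k(x)=Q_{k-1}(x)-Q_k(wx)$ for $x\in R_0$. The sum $\sum_kG_k(w^{k+1})$ telescopes to zero. That is,
$$\sum_{j=0}^\alpha D_{w,j}\,g(w^{\alpha+1-j})=0 .$$
It follows that the map $R\otimes C\to M$, $f\otimes\theta\mapsto\theta\cdot\operatorname{Alt}(f)$, annihilates $J$. It is the identity on $M$, which proves the claim.

For any $\mu$, take a nonzero operation of $A$ alternating in the sets of $Z$ and in $\mu$ further small sets. Under the symmetric group of the variables outside $Z$, it generates a module whose constituents have at most $c$ rows. By Schur–Weyl duality, some substitution of $y_1,\dots,y_c$ for those variables gives a nonzero element of $M$. By the claim, the operation is nonzero on $R'$.

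By primary decomposition over $C$, the algebra $R'$ embeds in a finite product of algebras $A'=R'_{\mathfrak p}/\mathfrak p^eR'_{\mathfrak p}$, with $\mathfrak p\subset C$ prime. The Artinian local ring $C_{\mathfrak p}/\mathfrak p^eC_{\mathfrak p}$ has a coefficient field $F'\supseteq F$, by Cohen's theorem in characteristic zero. So each $A'$ is a finite dimensional $(H\otimes F')$-module algebra satisfying the $H$-identities of $A$.

One of these finitely many algebras has nonzero operations alternating in arbitrarily many small sets. For this $A'$, Theorem A and (∗) give
$$c_n^H(A)\ge c_n^{H\otimes F'}(A')\gtrsim\alpha^n .$$

### 6.2. The general case

Choose a finite dimensional superspace $W$ whose hook contains all constituents of all $\mathcal O_A(n)$. Form
$$R=\bigoplus_{n\ge1}\mathcal O_A(n)\otimes_{S_n}W^{\otimes n},$$
the free algebra on $W$ over the operad $\mathcal O_A$ in the category of superspaces. It is an associative algebra generated by $\bar H\otimes W$, and a module algebra over $H'=H\otimes F[\mathbb Z/2]$.

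For $\epsilon\in\{0,1\}^n$, let $\mathcal O_\epsilon$ be the space of restrictions of operations of $R$ to arguments of parities $\epsilon$. Then $c_n^{H'}(R)=\sum_\epsilon\dim\mathcal O_\epsilon$.

Evaluation with the Koszul sign rule gives surjections $\mathcal O_A(n)\to\mathcal O_\epsilon$. They are jointly injective, because every constituent of $\mathcal O_A(n)$ occurs in $W^{\otimes n}$. Hence $c_n^H(A)\le c_n^{H'}(R)$.

The same surjections for ordinary polynomials give $c_n(R)\le2^nc_n(A)$, which is less than $n!$ for large $n$. So $R$ is PI, and §6.1 gives $c_n^{H'}(R)\approx d^n$ with $d\in\mathbb N$. It remains to prove $c_n^H(A)\gtrsim d^n$.

The module of $H'$-operations of $R$ is
$$\bigoplus_a\operatorname{Ind}_{S_a\times S_{n-a}}^{S_n}\mathcal O_{(0^a,1^{n-a})}.$$
It has polynomially bounded length, and its constituents have at most $c$ rows for a constant $c$. So for each $n$ some $\mathcal O_{(0^a,1^{n-a})}$ contains $S^\mu\otimes S^\nu$, where $\mu$ and $\nu$ have at most $c$ rows and
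$$\binom na\dim S^\mu\dim S^\nu\gtrsim d^n .$$

By the sign rule, the restriction of $\mathcal O_A(n)$ to $S_a\times S_{n-a}$ contains $S^\mu\otimes S^{\nu'}$, where $\nu'$ is the conjugate partition. Thus $\mathcal O_A(n)$ shares a constituent $S^\lambda$ with $L=\operatorname{Ind}(S^\mu\otimes S^{\nu'})$. The module $L$ embeds in $(F^{c|c})^{\otimes n}$, so it has polynomially bounded length.

Every shape $\kappa$ occurring in $L$ contains the diagram $\xi=\mu\cup\nu'$, which has at least $n-c^2$ boxes. By the branching rule,
$$\dim S^\xi\le\dim S^\kappa\le n^{c^2}\dim S^\xi .$$
Therefore $c_n^H(A)\ge\dim S^\lambda\gtrsim\dim L\gtrsim d^n$. ∎

## 7. Proof of Theorem C

We construct a module algebra and then change the fibre functor.

### Step 1: a module algebra

Let $\zeta$ be a primitive cube root of unity, and let
$$\Lambda=\mathbb C\langle g,x\mid g^3=1,\ x^2=0,\ gx=\zeta xg\rangle .$$
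The centre of $\Lambda$ is $\mathbb C$. Let $p_v$, $v\in\mathbb Z/3$, be the primitive idempotents of $\mathbb C[g]$, with $gp_v=\zeta^vp_v$. Then $p_v\Lambda p_w$ has dimension $1$ if $v-w\in\{0,1\}$, and is zero otherwise.

Define an automorphism $c$ and a skew derivation $\partial$ by
$$c(g)=\zeta g,\quad c(x)=-x,\qquad\partial g=0,\quad\partial x=1,\qquad\partial(ab)=c(a)\partial(b)+\partial(a)b .$$
A nonzero ideal stable under $\partial$ meets $\mathbb C[g]$ nontrivially, so it contains some $p_v$. If it is also stable under $c$, it contains every $p_v$ and equals $\Lambda$.

Write $\widetilde A=M_4(\Lambda)=\bigoplus_{i,j=1}^2\widetilde A_{ij}$ in blocks $\widetilde A_{ij}\cong M_2(\Lambda)$, with block idempotents $e_1,e_2$. Let $\mathfrak g$ be the Lie algebra $\widetilde A_{11}\oplus\widetilde A_{22}$. Let $\mathcal H$ be the free product of the Hopf algebras $U(\mathfrak g)$ and $\mathbb C\langle c^{\pm1},\partial\rangle$, where $\Delta c=c\otimes c$ and $\Delta\partial=c\otimes\partial+\partial\otimes1$. Then $\widetilde A$ is an $\mathcal H$-module algebra: $\mathfrak g$ acts by commutators, and $c,\partial$ act entrywise.

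A submodule of $\widetilde A_{12}$ or $\widetilde A_{21}$ has the form $M_2(I)$ for a stable ideal $I$ of $\Lambda$. So these two modules are simple.

The only submodules of $\widetilde A_{ii}$ are $0$, $\mathbb Ce_i$ and $\widetilde A_{ii}$. To see this, note that a submodule $L$ is a Lie ideal of $M_2(\Lambda)$. Under $\operatorname{ad}E_{11}$ it splits into a diagonal part, $IE_{12}$ and $I'E_{21}$. Brackets with diagonal matrices show that $I$ and $I'$ are stable ideals. The identity $[[aE_{21},E_{12}],E_{12}]=-2aE_{12}$ and its mirror image give $I=I'$.

* If $I=0$, brackets with the elements $bE_{12}$ show that $L\subseteq\mathbb Ce_i$.
* If $I=\Lambda$, then $L$ contains every $\operatorname{diag}(ab,-ba)$, hence every $[a,b]E_{11}$, hence $x\Lambda E_{11}$. Applying $\partial$ gives $\Lambda E_{11}\subseteq L$, so $L=\widetilde A_{ii}$.

The action of $\mathfrak g$ shows that the simple modules $\widetilde A_{12}$, $\widetilde A_{21}$, $\widetilde A_{11}/\mathbb Ce_1$, $\widetilde A_{22}/\mathbb Ce_2$ and $\mathbb C$ are pairwise non-isomorphic.

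### Step 2: changing the fibre functor

We use a theorem of Bichon [B]. Every $E\in GL_m(\mathbb C)$, $m\geq2$, with $\operatorname{tr}(E^{\mathsf T}E^{-1})=-2$ yields an exact faithful monoidal functor $\omega$ from finite dimensional $\mathfrak{sl}_2$-modules to vector spaces, with $\dim\omega(\mathbb C^2)=m$. We take $m=3$ and $E=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)\oplus(1)$, where $t+t^{-1}=-3$.

Embed $\mathfrak{sl}_2$ in $\mathfrak g$ by $s\mapsto(p_0s,p_1s)$. Restriction followed by $\omega$ is a fibre functor on finite dimensional $\mathcal H$-modules. By Tannaka reconstruction [EGNO, §5.4], it identifies this tensor category with the category of finite dimensional comodules over a Hopf algebra $K$.

Thus $A=\omega(\widetilde A)$ is a unital $K$-comodule algebra. It has idempotents $e_1,e_2$ and stable Peirce components $A_{ij}=\omega(\widetilde A_{ij})$. The statements about submodules in Step 1 carry over, and $A_{12}A_{21}=A_{11}$ by exactness.

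As an $\mathfrak{sl}_2$-module,
$$\widetilde A_{ij}=\bigoplus_{v,w}p_v\Lambda p_w\otimes W_{iv}\otimes W_{jw}^* .$$
Here $W_{iv}=\mathbb C^2$ is the natural module for $(i,v)=(1,0),(2,1)$, and has trivial action otherwise. The dimensions of $\omega(W_{1v})$ are $(3,2,2)$, and those of $\omega(W_{2v})$ are $(2,3,2)$. Hence
$$\dim A_{11}=\dim A_{22}=\dim A_{21}=33,\qquad\dim A_{12}=32 .$$

Let $\bar H$ be the image of $K^*$ in $\operatorname{End}(A)$. Each of $A_{12},A_{21}$ is simple and is not a composition factor of the other components. So $\bar H$ contains $\operatorname{End}(A_{12})\oplus\operatorname{End}(A_{21})$, extended by zero.

The radical of $\bar H$ is a right $\bar H$-submodule of $\bigoplus_i\operatorname{Hom}(A_{ii}/\mathbb Ce_i,\mathbb Ce_i)$. It projects nontrivially to both summands, because neither $A_{ii}$ is a semisimple comodule. The summands are simple and non-isomorphic, so $\bar H$ contains both.

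### Step 3: counting

Choose a basis of $A$ that contains $e_1,e_2$ and is compatible with the Peirce decomposition. Put $\Phi(\tau)=66+32\tau+33\tau^{-1}$.

An operation vanishes on a basis tuple unless the numbers of entries from $A_{12}$ and from $A_{21}$ differ by at most one. So
$$c_n^{K^*}(A)\le131\sum_{|j|\le1}[\tau^j]\Phi^n .$$

For the lower bound, choose $u\in A_{12}$ and $u'\in A_{21}$ with $uu'$ not nilpotent. Such elements exist, since otherwise left multiplication by $e_1\in A_{12}A_{21}$ would have trace zero.

Put $h_{e_1}=h_{e_2}=\mathrm{id}$. For any other basis element $a$, with dual functional $a^*$, put $h_a(y)=a^*(y)z$. Here $z$ is $e_1$, $u$, $u'$ or $e_2$ according as $a$ lies in $A_{11}$, $A_{12}$, $A_{21}$ or $A_{22}$. By Step 2, every $h_a$ lies in $\bar H$.

Let $w=(w_1,\dots,w_n)$ be a basis tuple with $k\ge1$ entries from each of $A_{12}$ and $A_{21}$. Define the operation $f_w$ as the product of the factors $h_{w_i}(x_i)$ in the following order:

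1. all factors with $w_i\in A_{11}$;
2. one factor with $w_i\in A_{12}$;
3. all factors with $w_i\in A_{22}$;
4. the remaining factors, alternately from $A_{21}$ and $A_{12}$.

Then $f_w(w)=(uu')^k\ne0$.

If $f_w(w')\ne0$ for a basis tuple $w'$, then $w'_i=w_i$ whenever $w_i\notin\{e_1,e_2\}$. If all other entries of $w'$ lie in $\{e_1,e_2\}$, the Peirce relations force $w'=w$. Order the tuples by their number of entries outside $\{e_1,e_2\}$. The evaluations $f_w(w')$ are then triangular, so the $f_w$ are linearly independent. Hence
$$c_n^{K^*}(A)\ge[\tau^0]\Phi^n-66^n .$$

Rescaling $\tau$ turns $\Phi$ into $66+\sqrt{32\cdot33}\,(\tau+\tau^{-1})$. By the local central limit theorem, each coefficient $[\tau^j]\Phi^n$ with $|j|\le1$ is asymptotic to a positive multiple of $n^{-1/2}\gamma^n$, where
$$\gamma=66+2\sqrt{32\cdot33}=66+8\sqrt{66}.$$
Thus $c_n^{K^*}(A)^{1/n}\to66+8\sqrt{66}$. ∎

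## References

[AG] E. Aljadeff, A. Giambruno, *Multialternating graded polynomials and growth of polynomial identities*, Proc. Amer. Math. Soc. 141 (2013).

[AKK] E. Aljadeff, A. Kanel-Belov, Y. Karasik, *Kemer's theorem for affine PI algebras over a field of characteristic zero*, J. Pure Appl. Algebra 220 (2016).

[B] J. Bichon, *The representation category of the quantum group of a non-degenerate bilinear form*, Comm. Algebra 31 (2003).

[BR] A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

[C] A. Chirvasitu, *Associative/Lie radical (co)invariance under tracial (co)actions*, arXiv:2608.04851.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.

[G1] A. S. Gordienko, *Co-stability of radicals and its applications to PI-theory*, arXiv:1301.2446.

[G2] A. S. Gordienko, *Asymptotics of H-identities for associative algebras with an H-invariant radical*, arXiv:1212.1321.

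[G3] A. S. Gordienko, *Actions of Ore extensions and growth of polynomial H-identities*, arXiv:1505.02893.

[G4] A. S. Gordienko, *Semigroup graded algebras and codimension growth of graded polynomial identities*, arXiv:1409.0151.

[GZ] A. Giambruno, M. Zaicev, *Polynomial Identities and Asymptotic Methods*, AMS, 2005.

[IQS] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, *Constructive non-commutative rank computation is in deterministic polynomial time*, Comput. Complexity 27 (2018); arXiv:1512.03531.

[K] Y. Karasik, *Kemer's theory for H-module algebras with application to the PI exponent*, arXiv:1509.00191.

[NV] C. Năstăsescu, F. Van Oystaeyen, *Methods of Graded Rings*, Lecture Notes in Math. 1836, Springer, 2004.

[S] S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0610657.

[SV] S. Skryabin, F. Van Oystaeyen, *The Goldie theorem for H-module algebras*, J. Algebra 305 (2006).
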